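\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Mn}{\hat{\mathcal{M}}_\nu}
\newcommand{\nH}{n_{\rm H}}
\newcommand{\nR}{n_{\rm R}}
\newcommand{\nL}{n_{\rm L}}
\newcommand{\MD}{M_{\rm D}}
\newcommand{\MR}{M_{\rm R}}
\newcommand{\UL}{U_{\rm L}}
\newcommand{\UR}{U_{\rm R}}

\title{Two-loop neutrino masses in the conformal\\ multi-Higgs-doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the conformal model with $\nH$ Higgs doublets, $\nL$ lepton doublets and $\nR$ right-handed neutrinos, $\max(0,\nL-\nH\nR)$ neutrinos are massless through one-loop order. We compute their two-loop mass matrix for arbitrary $\nH$, $\nL$ and $\nR$, with general Yukawa couplings and without expanding in any mass ratio. The result is finite and gauge independent, and it is given in closed form. It equals $4F(0)-3F(M_W^2)$, where $F$ is a single graph with two charged scalars, regarded as a function of the squared Goldstone mass. The formula also holds in the non-conformal model. The additional doublets generate masses that survive for vanishing charged-lepton masses, and we determine their number. For two doublets and one right-handed neutrino, positivity of the squared scalon mass yields an upper bound on the two-loop mass. For a large seesaw scale and negligible charged-lepton masses the bound is sharp and reads $m_1/m_3\lesssim 1.1\times10^{-5}\,\gamma^4$, where $\gamma$ is the largest charged-lepton Yukawa coupling of the heavy doublet.
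\end{abstract}

\section{Introduction}
\label{sec:intro}

An extension of the standard model with $\nH$ Higgs doublets and $\nR$ right-handed neutrino singlets has a neutrino spectrum ordered by the loop expansion whenever $\nR$ is smaller than the number $\nL$ of lepton doublets. This was found by Grimus and Neufeld \cite{GN89}. The seesaw mechanism \cite{seesaw} gives $\nR$ heavy and $\nR$ light states, and neutral scalar exchange supplies further masses at one loop \cite{GN89,GL02}. For generic couplings,
\begin{equation}
\label{nu0}
\nu_0=\max(0,\nL-\nH\nR)
\end{equation}
neutrinos are still massless at that order.

Fink and Neufeld \cite{FN} obtained the same pattern in a classically scale-invariant theory with one additional real scalar singlet. There, all masses derive from one scale $V$ generated by the Coleman--Weinberg mechanism \cite{CW}. The field along the flat direction of the tree potential, the scalon of Gildener and Weinberg \cite{GW}, has the squared mass
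\begin{equation}
\label{scalon}
M_S^2=\frac{1}{8\pi^2V^2}\Big(\sum_{\rm scalars}M^4+3\sum_{\rm vectors}M^4-2\sum_{\rm Weyl\ fermions}m^4\Big),
\end{equation}
which has to be positive. The analysis in \cite{FN} ends at one loop. In the minimal case $\nH=2$, $\nR=1$, the lightest neutrino is expected to become massive at two loops \cite{GN00,FN}, but its mass was not calculated. Detailed studies of the non-conformal minimal model \cite{IS,DG,JGJ,VDG} also work at one-loop order, where this mass vanishes.

Two-loop results exist for a single Higgs doublet. In that case the mass comes from the exchange of two $W$ bosons \cite{PT,BM}, and the graph has been evaluated in \cite{CGGM,AHRS}. Its leading logarithm is described by the two-loop renormalization group equation of the dimension-five mass operator \cite{DIS,XZ,ILZ}. Being proportional to $m_\tau^4$, the effect amounts to about $10^{-13}$\,eV. Beyond one doublet, we know of an estimate in the supersymmetric standard model \cite{DIS} and of the use of crossed charged-scalar exchange in a particular model of radiative lepton masses \cite{HW}. We are not aware of a two-loop calculation for the models of \cite{GN89,FN} with $\nH\ge2$.

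This gap concerns the conformal model directly. If $V$ is much larger than the electroweak scale $v$, positivity of (\ref{scalon}) requires heavy additional doublets \cite{FN}, so the single-doublet results do not apply.

In this work we compute the two-loop mass matrix $M^{(2)}$ of the $\nu_0$ states in general. Our main result is
\begin{equation}
\label{main-intro}
M^{(2)}=4F(0)-3F(M_W^2),
\end{equation}
where $F(t)$, given in (\ref{F}) and (\ref{Fclosed}), is the crossed graph with two charged scalars and squared Goldstone mass $t$. The weights $4$ and $-3$ are known for the two-$W$ graph \cite{BM,AHRS}. We show that they extend to all mixed graphs. The new terms can exceed the two-$W$ term by many orders of magnitude, and in the minimal conformal model their size is limited by (\ref{scalon}).

Sections \ref{sec:model}--\ref{sec:int} collect the Lagrangian, the tree-level masses and the interactions, using the formalism of \cite{GN89,FN}. Section \ref{sec:two} contains the derivation of (\ref{main-intro}). In section \ref{sec:large} we take the limit $v\ll V$ and compare with known special cases. Section \ref{sec:min} relates the lightest neutrino mass to the scalon mass, and section \ref{sec:concl} gives our conclusions.

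\section{Description of the model}
\label{sec:model}

The scalars are a real singlet $\varphi_0$ and doublets $\Phi_a$ ($1\le a\le\nH$) with the potential
\begin{equation}
\mathcal{V}_0=\frac{\lambda_0}{4}\varphi_0^4+\sum_{a,b,c,d}\lambda_{abcd}(\Phi_a^\dagger\Phi_b)(\Phi_c^\dagger\Phi_d)+\varphi_0^2\sum_{a,b}\kappa_{ab}\Phi_a^\dagger\Phi_b .
\end{equation}
They couple to the leptons through
\begin{equation}
\mathcal{L}_{\rm Y}=-\frac{\varphi_0}{2}\,\overline{\nu_{\rm R}}\,Y_{\rm R}(\nu_{\rm R})^{\rm c}
-\sum_a\left(\Phi_a^\dagger\,\overline{\ell_{\rm R}}\,\Gamma_a+\widetilde\Phi_a^\dagger\,\overline{\nu_{\rm R}}\,\Delta_a\right)L+{\rm h.c.},
\end{equation}
where $\widetilde\Phi_a=i\tau_2\Phi_a^\ast$. The matrices $\Gamma_a$ are $\nL\times\nL$, the $\Delta_a$ are $\nR\times\nL$, and $Y_{\rm R}$ is symmetric. No flavour symmetry is imposed. The quarks will not enter the calculation.

We choose the basis of the doublets such that the fields $H_a^+\equiv\Phi_a^+$ are mass eigenfields and only the last doublet, labelled $G\equiv\nH$, has a vacuum expectation value:
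\begin{equation}
\langle\varphi_0\rangle=v_0,\qquad \langle\Phi_a^0\rangle=\delta_{aG}\,v/\sqrt2,\qquad V^2=v_0^2+v^2 .
\end{equation}
Thus $H_G^+$ is the charged Goldstone field. In this basis the conditions for a flat direction \cite{GW,FN} are
\begin{equation}
\label{flat}
\kappa_{aG}\,v_0^2+\lambda_{aGGG}\,v^2=0,\qquad \lambda_0v_0^2+\kappa_{GG}\,v^2=0 .
\end{equation}
As in \cite{FN}, the ratio $v/V$ is an input. The loop expansion is always performed before the limit $v\ll V$ is taken.

\section{Tree-level masses}
\label{sec:tree}

\subsection{Scalars}

The charged scalars have the mass matrix
\begin{equation}
v_0^2\kappa_{ab}+v^2\lambda_{abGG}={\rm diag}(\mu_1^2,\dots,\mu_{\nH-1}^2,0)_{ab},\qquad \mu_1,\dots,\mu_{\nH-1}>0 .
\end{equation}
For $v\ll V$, (\ref{flat}) gives $\kappa_{aG}=O(v^2/V^2)$ and $\lambda_0=O(v^4/V^4)$. The only neutral mass term larger than $O(v^2)$ is then $v_0^2\sum_{a,b\ne G}\kappa_{ab}\Phi_a^{0\ast}\Phi_b^0$. Each physical charged scalar therefore comes with two neutral scalars of squared mass $\mu_a^2+O(v^2)$, and (\ref{scalon}) becomes
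\begin{equation}
\label{scalon2}
8\pi^2V^2M_S^2=4\sum_{a\ne G}\mu_a^4-2\sum_{s=1}^{\nR}M_s^4+O(v^2V^2),
\end{equation}
where the $M_s$ are the Majorana masses defined below.

\subsection{Fermions}

In a suitable flavour basis,
\begin{equation}
M_\ell=\frac{v}{\sqrt2}\Gamma_G={\rm diag}(m_\alpha),\qquad
\MR=v_0Y_{\rm R}={\rm diag}(M_s),\qquad
\MD=\frac{v}{\sqrt2}\Delta_G ,
\end{equation}
and we take $m_\alpha,M_s>0$. Let $\chi$ be the Majorana mass eigenfields and $\Mn={\rm diag}(\hat m_i)$ their tree-level mass matrix. With $\nu_{\rm L}=\UL P_{\rm L}\chi$ and $\nu_{\rm R}=\UR P_{\rm R}\chi$ one has \cite{GN89,FN}
\begin{equation}
\label{Urel}
\UR^\dagger\MD=\Mn\UL^\dagger,\qquad \UR^\ast\UL^\dagger=0,\qquad \UL^\ast\Mn\UL^\dagger=0 .
\end{equation}
We define the symmetric $\nR\times\nR$ matrix
\begin{equation}
N(k^2)=\UR^\ast\frac{\Mn}{k^2-\Mn^2}\UR^\dagger .
\end{equation}
Multiplying by $\MD$ on one or both sides and using (\ref{Urel}) gives
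\begin{equation}
\label{Nrel}
\UR^\ast\frac{1}{k^2-\Mn^2}\UL^\dagger=\frac{N\MD}{k^2},\qquad
\UL^\ast\frac{\Mn}{k^2-\Mn^2}\UL^\dagger=\frac{\MD^TN\MD}{k^2}.
\end{equation}

We split the neutral fermions into three sectors. Sector I is the common kernel of all $\Delta_a$, whose dimension is generically (\ref{nu0}). An orthonormal basis of it forms the columns of a matrix $U_0$, so that
\begin{equation}
\label{kernel}
\Delta_aU_0=0\quad(1\le a\le\nH),\qquad \zeta=U_0^\dagger\nu_{\rm L}.
\end{equation}
The left-handed fields $\zeta$ are the subject of this paper. Sector II is the orthogonal complement of sector I within $\ker\MD$. Sector III consists of the remaining components of $\nu_{\rm L}$ and of $(\nu_{\rm R})^{\rm c}$. We consider the generic situation of \cite{GN89,FN}, in which $\MD$ has rank $\nR$ and the one-loop mass matrix $M^{(1)}$ of sector II is nonsingular.

\section{Interaction terms}
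\label{sec:int}

The $Z$ couples to the flavour-universal current $\overline{\nu_{\rm L}}\gamma^\mu\nu_{\rm L}$, and the neutral scalars couple to $\nu_{\rm L}$ only through $\Delta_a\nu_{\rm L}$. By (\ref{kernel}), the mass terms and all vertices with neutral bosons conserve $\zeta$ number.

The charged bosons couple through
\begin{equation}
\label{Lc}
\mathcal{L}_{\rm c}=-\overline\chi\left[\UL^\dagger\Big(\frac{g}{\sqrt2}\slashed{W}^+P_{\rm L}+\sum_bH_b^+\Gamma_b^\dagger P_{\rm R}\Big)-\UR^\dagger\sum_bH_b^+\Delta_bP_{\rm L}\right]\ell+{\rm h.c.}
\end{equation}
The part of (\ref{Lc}) containing the field $\zeta$, as opposed to its conjugate, is
\begin{equation}
\label{Lzeta}
-\overline\ell\Big(\frac{g}{\sqrt2}\slashed{W}^-+\sum_aH_a^-\Gamma_a\Big)U_0\,\zeta .
\end{equation}
Since $M_W=gv/2$, the gauge and Goldstone couplings are related by
\begin{equation}
\label{gG}
\frac{g}{\sqrt2}M_\ell=M_W\Gamma_G,\qquad \frac{g}{\sqrt2}\MD=M_W\Delta_G .
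\end{equation}

\section{Neutrino masses at two-loop order}
\label{sec:two}

Let $-\frac12\overline{\zeta^{\rm c}}M^{(2)}\zeta$ be the two-loop, one-particle irreducible Majorana term of sector I at zero momentum. We first find the graphs contributing to $M^{(2)}$ and show that it determines the physical masses. Then we evaluate it.

\subsection{Contributing graphs}

Follow the open fermion line inwards from either external $\zeta$. It can leave sector I only through (\ref{Lzeta}), where it becomes a negatively charged lepton. The two charged leptons coming from the two ends cannot join each other, so each needs a second charged vertex. The line therefore has at least four charged vertices,
\begin{equation}
\zeta\ \xrightarrow{\ 1\ }\ \ell^-\ \xrightarrow{\ 2\ }\ \chi\ \xleftarrow{\ 3\ }\ \ell^-\ \xleftarrow{\ 4\ }\ \zeta .
\end{equation}
Tadpoles are counted as shifts of the vacuum expectation values. Any other connected piece of the graph attached to the line has $n\ge2$ points of attachment and contributes at least $n-1$ loops. At two loops the only possibility is thus two boson propagators and no further vertices. Charge conservation permits the pairings (12)(34) and (13)(24). The first is reducible, which leaves the crossed pairing (13)(24).

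Counterterms and shifts of the vacuum expectation values have the form of terms already in the Lagrangian, with different flavour matrices. Each changes $\zeta$ number by at most one unit. A single insertion therefore cannot produce $M^{(2)}$, either by itself or within a loop of a neutral boson. A one-loop graph with a charged boson has a charged lepton on its internal line, which cannot connect two incoming $\zeta$ fields. Hence the crossed graphs give all of $M^{(2)}$. In particular, neither the scalon nor any other neutral scalar contributes.

\subsection{Pole masses}

Let $\epsilon$ count loops. By the same argument, the only one-loop mass term involving $\zeta$ is a Dirac term $\overline{\nu_{\rm R}}\,\delta\MD U_0\zeta$. Keeping the leading order in each block, the mass part of the inverse propagator at $p^2=0$ is
\begin{equation}
\begin{pmatrix}
\epsilon^2M^{(2)}&O(\epsilon^2)&\epsilon\,T^T\\
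O(\epsilon^2)&\epsilon M^{(1)}&O(\epsilon)\\
\epsilon\,T&O(\epsilon)&M^{(0)}
\end{pmatrix},\qquad
T=\begin{pmatrix}0\\ \delta\MD U_0\end{pmatrix},\qquad
M^{(0)}=\begin{pmatrix}0&D^T\\ D&\MR\end{pmatrix}.
\end{equation}
Here $D$ is the invertible restriction of $\MD$ to sector III. Eliminating sector III adds $-\epsilon^2T^T(M^{(0)})^{-1}T$ to the first block. This term vanishes, because
\begin{equation}
(M^{(0)})^{-1}=\begin{pmatrix}-D^{-1}\MR(D^T)^{-1}&D^{-1}\\ (D^T)^{-1}&0\end{pmatrix}.
\end{equation}
The mixing of sectors I and II stays of order $\epsilon^2$, so eliminating sector II changes the first block only at order $\epsilon^3$.

Both eliminations are field transformations of the form $1+O(\epsilon)$, and the kinetic matrix is also $1+O(\epsilon)$. The poles lie at $p^2=O(\epsilon^4)$, so the momentum dependence of the self-energies is of higher order as well. At order $\epsilon^2$, the masses of the $\nu_0$ lightest neutrinos are therefore the singular values of $M^{(2)}$.

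\subsection{Gauge independence}

Consider one half of the fermion line. A field $\zeta$ of zero momentum absorbs a boson $X^-$ with momentum $p$ and then a boson $Y^+$ with momentum $q$. We set $k=p+q$. The labels $X,Y$ are Latin for scalars and Greek for the $W$. Integrating out the charged lepton gives the source term
\begin{equation}
-\overline\chi J,\qquad J=\big(\UL^\dagger j_{\rm R}^{YX}+\UR^\dagger j_{\rm L}^{YX}\big)\zeta ,
\end{equation}
with the boson fields suppressed. With $E=(p^2-M_\ell^2)^{-1}$, (\ref{Lc}) and (\ref{Lzeta}) yield
\begin{equation}
\label{j}
\begin{aligned}
j_{\rm R}^{ba}&=\Gamma_b^\dagger E\,\Gamma_aU_0\,\slashed p, &
j_{\rm R}^{b\mu}&=\tfrac{g}{\sqrt2}\,\Gamma_b^\dagger M_\ell E\,U_0\,\gamma^\mu,\\
j_{\rm R}^{\nu a}&=\tfrac{g}{\sqrt2}\,M_\ell E\,\Gamma_aU_0\,\gamma^\nu,\qquad &
j_{\rm R}^{\nu\mu}&=\tfrac{g^2}{2}\,E\,U_0\,\gamma^\nu\slashed p\gamma^\mu,\\
j_{\rm L}^{ba}&=-\Delta_bM_\ell E\,\Gamma_aU_0, &
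j_{\rm L}^{b\mu}&=-\tfrac{g}{\sqrt2}\,\Delta_bE\,U_0\,\slashed p\gamma^\mu,
\end{aligned}
\end{equation}
and $j_{\rm L}^{\nu X}=0$.

Integrating out $\chi$ produces $-\frac12\overline{J^{\rm c}}(\slashed k-\Mn)^{-1}J$. By (\ref{Nrel}), its four chirality components combine into a single product with $N$ in the middle and
\begin{equation}
\eta^{YX}(p,q)=j_{\rm L}^{YX}+\frac{\slashed k}{k^2}\MD\,j_{\rm R}^{YX}
\end{equation}
on each side. The crossed contraction of the bosons, with propagators $D_{XX'}$, gives
\begin{equation}
\label{M2eta}
M^{(2)}=\sum\int\!\frac{d^dp}{(2\pi)^d}\frac{d^dq}{(2\pi)^d}\,
D_{XX'}(p)\,D_{YY'}(q)\ \widetilde\eta^{X'Y'}(-q,-p)\,N(k^2)\,\eta^{YX}(p,q).
\end{equation}
The tilde transposes the flavour matrices and reverses the order of the $\gamma$ matrices.

To simplify $\eta$, we define
\begin{equation}
A_{ba}(p^2)=\Delta_bM_\ell E\,\Gamma_aU_0,\qquad
B_{ba}(p^2)=\MD\Gamma_b^\dagger E\,\Gamma_aU_0 ,
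\end{equation}
and note that $A_{Ga}=B_{Ga}$. Equation (\ref{kernel}) implies $\Delta_bEU_0=\Delta_bM_\ell^2EU_0/p^2$. Together with (\ref{gG}), this turns (\ref{j}) into
\begin{equation}
\label{eta}
\eta^{ba}=-A_{ba}+B_{ba}\frac{\slashed k\slashed p}{k^2},\qquad
\eta^{\nu a}=M_WB_{Ga}\frac{\slashed k\gamma^\nu}{k^2},\qquad
\eta^{Y\mu}=M_W\,\eta^{YG}\,\frac{\slashed p\gamma^\mu}{p^2}.
\end{equation}
In particular $\eta^{Ga}=-B_{Ga}\slashed k\slashed q/k^2$, and we obtain the Ward identities
\begin{equation}
\label{ward}
p_\mu\,\eta^{Y\mu}(p,q)=M_W\,\eta^{YG}(p,q),\qquad q_\nu\,\eta^{\nu X}(p,q)=-M_W\,\eta^{GX}(p,q).
\end{equation}

In an $R_\xi$ gauge, the $W$ propagator consists of a transverse part independent of $\xi$ and the part $-i\xi p_\mu p_{\mu'}/[p^2(p^2-\xi M_W^2)]$. The line with momentum $p$ enters $\eta$ through its first argument $p$, and $\widetilde\eta$ through its second argument $-p$. By (\ref{ward}), contracting with $p_\mu p_{\mu'}$ thus gives $M_W^2$ times the Goldstone numerator. Adding the Goldstone propagator, we find
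\begin{equation}
\frac{-i\xi M_W^2}{p^2(p^2-\xi M_W^2)}+\frac{i}{p^2-\xi M_W^2}=\frac{i}{p^2}.
\end{equation}
The same holds for the line with momentum $q$. The gauge parameter cancels already in the integrand of (\ref{M2eta}).

\subsection{Sum of the graphs}

We now choose $\xi=1$. All integrals converge, as shown below, so the Dirac algebra may be done in four dimensions. Since there is no external momentum, $\slashed p\slashed q$ and $\slashed q\slashed p$ may be replaced by $p\cdot q$.

For two scalars, $X=a$ and $Y=b$, the numerator $\widetilde\eta N\eta$ becomes
\begin{equation}
K_{ab}=\frac{1}{k^2}\big[kA_{ab}(q^2)-qB_{ab}(q^2)\big]^T\cdot N\big[kA_{ba}(p^2)-pB_{ba}(p^2)\big],
\end{equation}
where the dot contracts the four-vectors. For $a=G$ the first bracket reduces to $pB_{Gb}(q^2)$.

If $X$ is a $W$, the propagator supplies an extra $-g_{\mu\mu'}$. Using $\gamma_\mu\slashed k\slashed p\gamma^\mu=4k\cdot p$, the numerator is
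\begin{equation}
M_W^2\,B_{Gb}^T(q^2)\,N\,\gamma_\mu\frac{\slashed k}{k^2}\Big[-A_{bG}(p^2)+B_{bG}(p^2)\frac{\slashed k\slashed p}{k^2}\Big]\frac{\slashed p}{p^2}\gamma^\mu=-\frac{4M_W^2}{p^2}K_{Gb}.
\end{equation}
If instead $Y$ is a $W$, one gets $-4M_W^2K_{aG}/q^2$. For two $W$ bosons, the identity $\gamma^\nu\slashed q\gamma^\mu\gamma_\nu\slashed p\gamma_\mu=4\slashed p\slashed q$ gives $4M_W^4K_{GG}/(p^2q^2)$.

Every $W$ numerator is therefore a multiple of the corresponding Goldstone numerator. Including the denominators, the sums over $W$ and Goldstone exchange on one line and on both lines are
\begin{align}
\frac{1-4M_W^2/p^2}{p^2-M_W^2}&=\frac{4}{p^2}-\frac{3}{p^2-M_W^2},\\
\frac{1-4M_W^2/p^2-4M_W^2/q^2+4M_W^4/(p^2q^2)}{(p^2-M_W^2)(q^2-M_W^2)}&=\frac{4}{p^2q^2}-\frac{3}{(p^2-M_W^2)(q^2-M_W^2)} .
\end{align}
Graphs with two physical scalars fit the same pattern, since $4-3=1$. This proves
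\begin{equation}
\label{main}
M^{(2)}=4F(0)-3F(M_W^2),
\end{equation}
where $F(t)$ is the sum of the purely scalar graphs with the Goldstone propagator $i/(p^2-t)$.

To write $F$ explicitly, let $(\Gamma_aU_0)_\alpha$ denote row $\alpha$ of $\Gamma_aU_0$ and introduce the row vectors
\begin{equation}
\mathcal{A}^{i\alpha}_{ba}=(\UR^\dagger\Delta_bM_\ell)_{i\alpha}\,(\Gamma_aU_0)_\alpha,\qquad
\mathcal{B}^{i\alpha}_{ba}=(\UR^\dagger\MD\Gamma_b^\dagger)_{i\alpha}\,(\Gamma_aU_0)_\alpha .
\end{equation}
From here on all momenta are Euclidean, and $\int_{p,q}=\int d^4p\,d^4q/(2\pi)^8$. The Wick rotation gives
\begin{equation}
\label{F}
F(t)=-\sum_{a,b,\alpha,\beta,i}\hat m_i\int_{p,q}
\frac{\big(k\mathcal{A}^{i\beta}_{ab}-q\mathcal{B}^{i\beta}_{ab}\big)^T\cdot\big(k\mathcal{A}^{i\alpha}_{ba}-p\mathcal{B}^{i\alpha}_{ba}\big)}
{(p^2+m_\alpha^2)(p^2+\mu_a^2)\,(q^2+m_\beta^2)(q^2+\mu_b^2)\,k^2(k^2+\hat m_i^2)},
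\end{equation}
where $\mu_G^2=t$ and $i$ runs over the states with $\hat m_i>0$.

The numerator is quadratic in the momenta. The denominator has degree 8 when two of the three momenta are large and degree 12 when all are. Each momentum appears in at most one massless factor. Hence (\ref{F}) converges absolutely in both the ultraviolet and the infrared.

\subsection{Loop integrals}

Define the divided difference $\mathcal{D}_x^{s,s'}\phi(x)=[\phi(s)-\phi(s')]/(s'-s)$, understood as a limit for $s=s'$. Then
\begin{equation}
\frac{1}{(p^2+s)(p^2+s')}=\mathcal{D}_x^{s,s'}\frac{1}{p^2+x},\qquad
\frac{p^2}{(p^2+s)(p^2+s')}=\mathcal{D}_x^{s,s'}\frac{-x}{p^2+x}.
\end{equation}
All scalar products in (\ref{F}) are linear in $p^2$, $q^2$ and $k^2$. Only the standard vacuum integral $(4\pi)^4\int_{p,q}[(p^2+x)(q^2+y)(k^2+z)]^{-1}$ is therefore needed. In dimensional regularization it equals a sum of functions of one variable each, which contain all the poles, plus the symmetric function \cite{FJJ,Martin}
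\begin{equation}
\label{I}
\begin{aligned}
I(x,y,z)={}&\tfrac12\big[(x-y-z)\ln y\ln z+\text{cyclic}\big]\\
&-\tfrac R2\Big[2\ln\xi_+\ln\xi_--\ln\tfrac xz\ln\tfrac yz-2\Li(\xi_+)-2\Li(\xi_-)+\tfrac{\pi^2}{3}\Big].
\end{aligned}
\end{equation}
This form holds for $x,y\le z$, with $R^2=x^2+y^2+z^2-2xy-2yz-2zx$ and $\xi_\pm=[z\pm(x-y)-R]/2z$.

Multiplied by a linear function of $x,y,z$, the omitted terms become a sum of terms that depend on at most two variables. The triple difference annihilates them. We arrive at the closed form
\begin{equation}
\label{Fclosed}
\begin{aligned}
F(t)={}&\frac{1}{2(4\pi)^4}\sum_{a,b,\alpha,\beta,i}\hat m_i\,
\mathcal{D}_x^{m_\alpha^2,\mu_a^2}\,\mathcal{D}_y^{m_\beta^2,\mu_b^2}\,\mathcal{D}_z^{0,\hat m_i^2}
\Big\{I(x,y,z)\Big[2z\,\mathcal{A}'^T\!\mathcal{A}\\
&-(z+x-y)\,\mathcal{A}'^T\mathcal{B}-(z-x+y)\,\mathcal{B}'^T\!\mathcal{A}+(z-x-y)\,\mathcal{B}'^T\mathcal{B}\Big]\Big\},
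\end{aligned}
\end{equation}
where $\mathcal{A}=\mathcal{A}^{i\alpha}_{ba}$, $\mathcal{A}'=\mathcal{A}^{i\beta}_{ab}$, and likewise for $\mathcal{B}$.

Equations (\ref{main}) and (\ref{Fclosed}) are exact in all masses and mixings. Their derivation did not use the origin of $\MR$ or of the scalar masses, so they hold unchanged in the non-conformal model of \cite{GN89}.

\section{Large seesaw scale}
\label{sec:large}

\subsection{Leading terms}

The part of (\ref{main}) with $a=b=G$ is the two-$W$ contribution. With $c^{i\alpha}=m_\alpha^2(\UR^\dagger\MD)_{i\alpha}(U_0)_\alpha$ it reads
\begin{equation}
\label{WW}
\begin{aligned}
M_{WW}=-\frac{g^4}{M_W^4}\sum_{\alpha,\beta,i}\hat m_i\,(c^{i\beta})^Tc^{i\alpha}
\int_{p,q}&\frac{p\cdot q}{(p^2+m_\alpha^2)(q^2+m_\beta^2)\,k^2(k^2+\hat m_i^2)}\\
&\times\left[\frac{1}{p^2q^2}-\frac{3}{4(p^2+M_W^2)(q^2+M_W^2)}\right].
\end{aligned}
\end{equation}

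In all other terms we let $v/V\to0$ at fixed Yukawa couplings and fixed $r_{as}=\mu_a^2/M_s^2$, measuring momenta in units of $V$. The sum over $i$ produces $\UR^\ast\Mn(k^2+\Mn^2)^{-1}\UR^\dagger$, which tends to $\MR/(k^2+\MR^2)$. It is bounded by a constant times $V/(k^2+V^2)$, because the columns of $\UR$ belonging to light states have squared norm $O(\hat m_i/V)$.

For $a,b\ne G$, the integrand remains absolutely integrable when $m_\alpha$ and $m_\beta$ are dropped from the denominators. For $a=G\ne b$ the numerator contains a factor $p$, so the singularity at $p=0$ is at most $|p|^{-3}$ even for $t=0$. The case $b=G\neq a$ is symmetric. By dominated convergence we may set $m_\alpha=m_\beta=t=0$ in the denominators of these terms.

Two functions then suffice:
\begin{equation}
\label{hf}
\begin{Bmatrix}h(x,y)\\ f(x,y)\end{Bmatrix}
=(4\pi)^4\int_{p,q}\frac{1}{p^2(p^2+x)\,q^2(q^2+y)\,k^2(k^2+1)}\begin{Bmatrix}-p\cdot q\\ k\cdot p\end{Bmatrix}.
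\end{equation}
Let $A^s_{ba}$ and $B^s_{ba}$ be row $s$ of $\Delta_bM_\ell\Gamma_aU_0$ and of $\MD\Gamma_b^\dagger\Gamma_aU_0$, respectively. We put $C^s_{ba}=B^s_{ba}-A^s_{ba}$ and $r_{Gs}=0$. Using $k^2=k\cdot p+k\cdot q$ and $C^s_{Ga}=0$, we find
\begin{equation}
\label{lead}
\begin{aligned}
M^{(2)}=M_{WW}+\frac{1}{(4\pi)^4}\sum_s\frac{1}{M_s}\bigg\{&\sum_{(a,b)\ne(G,G)}h(r_{as},r_{bs})\,B^{s\,T}_{ab}B^s_{ba}\\
&+\sum_a\sum_{b\ne G}f(r_{as},r_{bs})\Big[A^{s\,T}_{ab}C^s_{ba}+C^{s\,T}_{ba}A^s_{ab}\Big]\bigg\}+o(v^2/V).
\end{aligned}
\end{equation}
The new terms scale as $v^2/V$, like the seesaw masses. Their ratio to the seesaw masses does not decrease when $V$ is raised.

Both functions in (\ref{hf}) are positive and strictly decreasing in each argument. To see this, write $[p^2(p^2+x)]^{-1}=\int_0^\infty d\tau\,w_x(\tau)e^{-\tau p^2}$ with $w_x(\tau)=(1-e^{-x\tau})/x$. The Gaussian integrations give
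\begin{equation}
\label{schwinger}
\begin{Bmatrix}h(x,y)\\ f(x,y)\end{Bmatrix}
=\int_0^\infty d\tau_1d\tau_2d\tau_3\,\frac{w_x(\tau_1)\,w_y(\tau_2)\,w_1(\tau_3)}{(\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1)^3}\begin{Bmatrix}2\tau_3\\ 2\tau_2\end{Bmatrix},
\end{equation}
and $w_x(\tau)$ is positive and strictly decreasing in $x$.

For equal arguments we use the following special values of (\ref{I}):
\begin{gather}
I(0,r,1)=-(1-r)\Li(1-r),\quad I(0,r,r)=-r\ln^2r,\quad I(0,0,r)=-\frac r2\ln^2r-\frac{\pi^2r}{6},\nonumber\\
I(r,r,1)=\Big(\frac12-r\Big)\ln^2r+2\sqrt{4r-1}\;{\rm Cl}_2\Big(2\arcsin\frac{1}{2\sqrt r}\Big)\qquad(r\ge1/4),
\end{gather}
where ${\rm Cl}_2$ is the Clausen function. The divided differences yield
\begin{align}
f(r,r)&=\frac{1}{2r^2}\Big[I(r,r,1)+2(1-r)\Li(1-r)-\frac{\pi^2}{6}\Big],\label{frr}\\
h(r,r)&=\frac1r\Big[I(r,r,1)+(1-r)\Li(1-r)\Big]+\frac12\ln^2r-\frac{\pi^2}{6}-f(r,r).\label{hrr}
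\end{align}
The function $2f(r,r)$ is the integral that also occurs in Babu's two-loop model \cite{Babu,MM}.

For $x=0$ we average over the angle between $k$ and $q$. The average of $1/p^2$ is $1/\max(k^2,q^2)$. Applying $-\frac12k\cdot\partial/\partial k$ shows that the average of $k\cdot p/p^4$ is $\theta(k^2-q^2)/k^2$. It follows that
\begin{align}
f(0,r)&=\int_0^\infty\! d\sigma\,\frac{\ln(1+\sigma/r)}{\sigma(\sigma+1)}=\frac{\pi^2}{6}-\Li\Big(1-\frac1r\Big),\label{f0r}\\
h(0,r)&=\int_0^\infty\! d\sigma\,\frac{\ln(1+\sigma)}{\sigma(\sigma+r)}=\frac1r\Big[\frac{\pi^2}{6}-\Li(1-r)\Big].\label{h0r}
\end{align}

\subsection{Number of unsuppressed masses}

For $M_\ell\to0$, the matrix $M_{WW}$, all $A^s_{ba}$, and all $B^s_{ba}$ with an index $G$ vanish. What remains of (\ref{lead}) has the form $\mathsf{B}^T\mathsf{H}\,\mathsf{B}$, where $\mathsf{B}$ consists of the $(\nH-1)^2\nR$ rows $B^s_{ba}$ with $a,b\ne G$. The real symmetric matrix $\mathsf{H}$ exchanges $a$ and $b$ and multiplies by $h(r_{as},r_{bs})/[(4\pi)^4M_s]>0$. It is therefore invertible.

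The matrix $\mathsf{B}$ can take any value. Indeed, its blocks are $(\Gamma_b\MD^\dagger)^\dagger(\Gamma_aU_0)$. The columns of $\MD^\dagger$ and $U_0$ are linearly independent, so the two factors can be chosen independently. Since $(\nH-1)\nR<\nL$, the columns of all the $\Gamma_b\MD^\dagger$ can be made linearly independent, and one can then solve for the $\Gamma_aU_0$.

Choosing eigenvectors of $\mathsf{H}$ as columns of $\mathsf{B}$ shows that the largest possible rank,
\begin{equation}
\label{nu2}
\nu_2=\min\left(\nu_0,\ (\nH-1)^2\nR\right),
\end{equation}
is attained. The minors are polynomials in the real and imaginary parts of the $\Gamma_a$, so this is also the generic rank. Thus $\nu_2$ neutrinos receive two-loop masses of order $v^2/V$ that are not suppressed by any charged-lepton mass. For a single doublet there are none.

\subsection{Comparison with known limits}

Three checks are available. First, for $\nH=1$ only (\ref{WW}) remains. It has the prefactor $g^4/M_W^4$ and the relative weight $-3/4$ of the known two-$W$ result, as given in eqs.~(3.3) and (3.4) of \cite{AHRS}.

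For the other two checks we take $\nR=1$. For $r\to0$, expanding (\ref{I}) in (\ref{frr}) and (\ref{hrr}), and using (\ref{f0r}), gives
\begin{equation}
\label{logs}
h(r,r)=\ln\frac1r+O(1),\qquad f(r,r)=\frac12\ln^2r+O(1),\qquad f(0,r)=\frac12\ln^2r+O(1).
\end{equation}
The logarithm in $h$ also occurs in (\ref{WW}), with total weight $4-3=1$. With $m_\nu=-\MD^T\MD/\MR$ and $Y=\Gamma_G^\dagger\Gamma_G$, it contributes $-2(4\pi)^{-4}\,U_0^TY^Tm_\nu YU_0\ln\MR$. This agrees in sign and size with the rank-changing term $2(4\pi)^{-4}Y^Tm_\nu Y$ in $dm_\nu/d\ln\mu$ found in \cite{DIS}.

The double logarithms test the terms with physical charged scalars. Take $\nH=2$ and $\nu_0=1$. Below $\MR$, the dimension-five operators start from the coefficients $\mathcal{K}^{ab}=\Delta_a^T\Delta_b/\MR$, and $m_\nu=-v^2\mathcal{K}^{GG}/2$. According to eq.~(7) of \cite{GL04}, the terms in $(4\pi)^2d\mathcal{K}^{ab}/d\ln\mu$ that act on the right flavour index are
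\begin{equation}
\mathcal{K}^{ab}P+2\sum_c\left[\mathcal{K}^{cb}\Gamma_a^\dagger\Gamma_c-(\mathcal{K}^{ac}+\mathcal{K}^{ca})\Gamma_b^\dagger\Gamma_c\right],\qquad P=\frac12\sum_c\Gamma_c^\dagger\Gamma_c .
\end{equation}
Their mirror images act on the left index. One step of each kind is needed to reach sector I, and the two steps give
\begin{equation}
U_0^T\mathcal{K}^{GG}U_0=\frac{\ln^2(\mu_1/\MR)}{(4\pi)^4\MR}\Big[\delta^2-\frac{8}{v^2}\sum_{a,b}A_{ab}C_{ba}\Big],\qquad
\delta=\Big(\Delta_GP-2\sum_c\Delta_c\Gamma_G^\dagger\Gamma_c\Big)U_0 .
\end{equation}
The term $\delta^2$ is cancelled by the first-order mixing with the seesaw state. The rest gives the mass term $\ln^2r\,\sum_{a,b}A_{ab}C_{ba}/[(4\pi)^4\MR]$ with $r=\mu_1^2/\MR^2$. This is exactly what follows from (\ref{lead}) and (\ref{logs}).

\section{Scalon mass and the lightest neutrino}
\label{sec:min}

For $\nL=3$ and $v\ll V$, the conditions $M_S^2>0$ and $\nu_0>0$ single out $\nH=2$, $\nR=1$. Then $U_0=u_1$ is a unit vector. We write $\MD=m_{\rm D}u_3^\dagger$ and complete the orthonormal basis with $u_2$. The seesaw mass is $m_3=m_{\rm D}^2/\MR$, and $m_2$ arises at one loop. With $r=\mu_1^2/\MR^2$, (\ref{lead}) gives
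\begin{equation}
\label{m1}
m_1=\bigg|M_{WW}+\frac{h(r,r)B_{11}^2+2f(r,r)A_{11}C_{11}+2B_{G1}\big[h(0,r)B_{1G}+f(0,r)C_{1G}\big]}{(4\pi)^4\MR}\bigg| .
\end{equation}

In the non-conformal model $r$ is free, and by (\ref{logs}) the loop functions can be arbitrarily large. In the conformal model, (\ref{scalon2}) gives, at leading order in $v/V$,
\begin{equation}
\label{rS}
r^2=\frac12+\frac{2\pi^2V^2M_S^2}{\MR^4}\ \ge\ \frac12 .
\end{equation}
The logarithmic regime is thus excluded, and the full functions are needed. By (\ref{schwinger}) they are largest at $r=1/\sqrt2$. Equations (\ref{frr})--(\ref{h0r}) give
\begin{equation}
\begin{array}{c|cccc}
r&h(r,r)&f(r,r)&h(0,r)&f(0,r)\\ \hline
1/\sqrt2&1.109&1.206&1.877&2.023\\
1&0.935&0.935&1.645&1.645
\end{array}
\end{equation}

Let $\gamma$ be the largest singular value of $\Gamma_1$, and put $y_\tau=\sqrt2m_\tau/v$ and $\rho=\|\Delta_1\|/\|\Delta_G\|$. For a positive semidefinite matrix $Q$ and orthonormal vectors $u,u'$ one has
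\begin{equation}
|u'^\dagger Qu|=\big|u'^\dagger\big(Q-\tfrac12\|Q\|\big)u\big|\le\tfrac12\|Q\| .
\end{equation}
We apply this to $B_{11}$ and $A_{1G}$, and the Cauchy--Schwarz inequality to the other coefficients:
\begin{equation}
\frac{|B_{11}|}{m_{\rm D}}\le\frac{\gamma^2}{2},\qquad
\frac{|A_{11}|}{m_{\rm D}}\le\rho y_\tau\gamma,\qquad
\frac{|B_{G1}|}{m_{\rm D}},\,\frac{|B_{1G}|}{m_{\rm D}}\le y_\tau\gamma,\qquad
\frac{|A_{1G}|}{m_{\rm D}}\le\frac{\rho y_\tau^2}{2}.
\end{equation}
Inserting these bounds in (\ref{m1}), we obtain
\begin{equation}
\label{bound}
m_1\le|M_{WW}|+\frac{m_3}{(4\pi)^4}\Big[0.278\,\gamma^4+1.21\,\rho y_\tau\gamma^3+(2.42\,\rho^2+7.80)\,y_\tau^2\gamma^2+2.03\,\rho y_\tau^3\gamma\Big].
\end{equation}

For $y_\tau\to0$, (\ref{m1}) and the bound reduce to
\begin{equation}
\label{sharp}
\frac{m_1}{m_3}=\frac{h(r,r)}{(4\pi)^4}\,\big|u_3^\dagger\Gamma_1^\dagger\Gamma_1u_1\big|^2\ \le\ \frac{h(2^{-1/2},2^{-1/2})}{4(4\pi)^4}\,\gamma^4\simeq1.11\times10^{-5}\,\gamma^4 .
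\end{equation}
This bound is sharp. It is approached for $\Gamma_1^\dagger\Gamma_1=\frac12\gamma^2(u_1+u_3)(u_1+u_3)^\dagger$ when the scalon term in (\ref{rS}) is small. For $m_3=0.05$\,eV and $\gamma=1$ it corresponds to $m_1\simeq5.6\times10^{-7}$\,eV.

The terms containing $\rho$ matter when the two heavy neutral scalars are nearly degenerate, since a given $m_2$ then requires a large $\Delta_1$. Let their squared masses be $r_\pm\MR^2$, with $(r_+-r_-)\MR^2=\lambda_5v^2>0$. The one-loop formula of \cite{GN89,FN} becomes
\begin{equation}
m_2=\frac{|\Delta_1u_2|^2\MR}{2(4\pi)^2}\left[\frac{r_+\ln r_+}{r_+-1}-\frac{r_-\ln r_-}{r_--1}\right].
\end{equation}
As an example, take $r=1$, $\Delta_1\propto u_2^\dagger$ and $\Gamma_1=\gamma\,e_\tau u_1^\dagger$, where $e_\tau$ is the unit vector of the $\tau$ flavour. Then $B_{11}=B_{1G}=0$. For $\rho\gamma\gg y_\tau$ the term $A_{11}^2$ dominates the new contributions in (\ref{m1}), and neglecting $M_{WW}$ we get
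\begin{equation}
\frac{m_1}{m_2}\simeq\frac{4f(1,1)\,y_\tau^2}{(4\pi)^2}\,\frac{\gamma^2|u_{2\tau}|^2}{\lambda_5}\simeq2.5\times10^{-6}\,\frac{\gamma^2|u_{2\tau}|^2}{\lambda_5}.
\end{equation}
For $\lambda_5=10^{-4}$, $\gamma=1$, $|u_{2\tau}|^2=1/3$ and $m_2=8.6$\,meV, this gives $m_1\simeq7\times10^{-5}$\,eV. The example presupposes that the other couplings mixing the two doublets are small enough to keep the loop corrections to $\MD$ small.

\section{Conclusions}
\label{sec:concl}

We have calculated the masses of the neutrinos that remain massless in the one-loop analysis of the conformal multi-Higgs-doublet model \cite{FN}. At two loops they arise from a single crossed topology with charged bosons. Counterterms do not enter, and mixing with the heavier neutrinos drops out at this order. The gauge parameter cancels in the integrand, and all $W$ contributions reduce to Goldstone contributions. The closed result, (\ref{main}) with (\ref{Fclosed}), holds for any $\nH$, $\nR$ and $\nL$, and also in the non-conformal model \cite{GN89}.

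The additional doublets, which conformal symmetry breaking at a large seesaw scale requires, change the character of these masses. Generically $\min(\nu_0,(\nH-1)^2\nR)$ of them carry no factor of a charged-lepton mass. Their ratio to the seesaw masses stays finite for $V\to\infty$, whereas flavour-changing amplitudes mediated by the heavy scalars fall as $1/V^2$.

We have not computed three-loop terms. The observed ratio $m_2/m_3\simeq0.17$ is itself a one-loop quantity in the minimal model, so corrections to $m_1$ of that relative size should be expected. They can be more important where the two-loop term is accidentally small. The bounds (\ref{bound}) and (\ref{sharp}) refer to the two-loop mass at leading order in $v/V$.

For two doublets and one right-handed neutrino, all four Majorana masses are now known at their leading order. The smallest is given by (\ref{m1}), with loop functions that are tied to the scalon mass by (\ref{rS}). If the heavy doublet has leptonic Yukawa couplings of order one, this mass can reach several times $10^{-7}$\,eV, and more if the heavy neutral scalars are nearly degenerate. Two-$W$ exchange alone gives about $10^{-13}$\,eV.

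\end{document}
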